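\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\title[A short proof of the cohomology bounds]
{A short proof of the cohomology bounds for sheaves of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Chung determined the largest possible value of $h^0(F)$ for a
one-dimensional semistable sheaf $F$ with given Hilbert polynomial. We give an
elementary proof of their theorem. Restriction to one hyperplane expresses both
$h^0(F)$ and $h^1(F)$, when neither is zero, as sums of distinct positive
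integers, and the bounds are read off from these sums. The argument works on
any projective variety and also yields the generalized Clifford theorem.
\end{abstract}

\maketitle

\section{Introduction and the results}
\subsection{Background and the main theorem}
The largest dimension of a linear series of given degree on a smooth plane
curve was stated by M.~Noether. Complete proofs were given by C.~Ciliberto
\cite{cil} and, for all integral plane curves, by R.~Hartshorne \cite{har}. The
same question arises in the classification of semistable sheaves of dimension
one (\cite{dm,maican}), where the support may be reducible or nonreduced. It
was answered by J.~Choi and K.~Chung \cite{cc}, and the purpose of this paper
is to give a simpler proof of their result.

We work over an algebraically closed field of any characteristic. A coherent
sheaf $F$ on $\PP^N$ with Hilbert polynomial $dm+\chi$, $d\ge1$, has
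\emph{slope} $\chi/d$. It is \emph{pure} if no nonzero subsheaf has finite
support, and \emph{semistable} if in addition no nonzero subsheaf has larger
slope. Put $g(d):=\frac{(d-1)(d-2)}{2}$.

\begin{theo}[{\cite[Theorem 1.1]{cc}}]\label{main}
Let $F$ be a semistable sheaf on $\PP^2$ whose Hilbert polynomial is $dm+\chi$.
\begin{enumerate}
\item For $\chi\ge g(d)$ one has $h^0(F)=\chi$.
\item For $\chi<g(d)$, define integers $k$ and $0\le r<d$ by
$\chi+\frac{d(d-3)}{2}=kd+r$. One has
\begin{equation}\label{eq:bound}
h^0(F)\le \frac{(k+2)(k+1)}{2}+\max\{0,\,k-d+r+2\},
\end{equation}
and $h^0(F)=0$ if $k<0$.
\end{enumerate}
Whenever $k\ge-2$ in part $(2)$, the bound \eqref{eq:bound} is attained by a
family of stable sheaves.
\end{theo}

\begin{rema}
The condition $k\ge -2$ is not written in \cite{cc}, but it is needed. For
$k\le-3$ the right side of \eqref{eq:bound} is positive, while the sharp bound
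is $0$.
\end{rema}

The only earlier proof that we know in this generality is the one in \cite{cc}.
There $F$ is projected to a twisted Higgs bundle on $\PP^1$, which is split
into line bundles. Semistability restricts the sequence of their degrees,
called the spectrum, and an exchange argument finds a spectrum that maximizes
$h^0$. Sharpness is shown with torus equivariant sheaves on a multiple line.

Our proof uses no projection, splitting theorem or duality, and there is no
maximization over spectra. We restrict $F$ to a hyperplane, and find that the
first difference of $n\mapsto h^0(F(n))$ strictly increases as long as both
cohomology groups are nonzero (Lemma \ref{lem:growth}). This bounds $h^0(F)$
and $h^1(F)$ \emph{simultaneously}: if neither vanishes, then
\[
h^0(F)\le 1+2+\cdots+a,\qquad h^1(F)\le 1+2+\cdots+b
\]
for some $a,b\ge1$ with $a+b=d-1$ (Proposition \ref{prop:two}). The two terms
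of the maximum in \eqref{eq:bound} come from these two inequalities. Sharpness
is shown with Noether's classical linear series on smooth curves
(Example \ref{ex:sharp}). The lemma is known in other forms, and its sources
are given in Remark \ref{rem:credit}.

The dimension of the ambient space plays no role, so we obtain the second
theorem of Choi and Chung at the same time.

\begin{theo}[{\cite[Theorem 1.3]{cc}}]\label{main2}
Parts $(1)$ and $(2)$ of Theorem \ref{main} hold for semistable sheaves on any
projective variety $X\subset\PP^N$, polarized by $\cO_X(1)$.
\end{theo}

In \S\ref{sec:general} we also deduce the generalized Clifford theorem
(Corollary \ref{cor:clifford}) by adding the two inequalities above.

\section{The proof of Theorem \ref{main}}\label{sec:proof}
Throughout this section $F$ is a semistable sheaf with Hilbert polynomial
$dm+\chi$ on a projective space $\PP^N$ of any dimension. Let
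$S=\bigoplus S_m$ be the homogeneous coordinate ring of $\PP^N$, and put
$M_n:=H^0(F(n))$. We will use Serre's standard fact that a finitely generated
graded $S$-module $P$ and its associated sheaf $\widetilde P$ have the same
Hilbert polynomial, that is, $\dim P_m=\chi(\widetilde P(m))$ for $m\gg0$.

Choose a linear form $x$ whose zero locus meets $\Supp(F)$ in a finite set, and
a linear form $y$ that vanishes at no point of this set. By purity,
multiplication by $x$ is injective on $F$, so there is an exact sequence
\[
0\longrightarrow F(-1)\stackrel{x}{\longrightarrow}F\longrightarrow Q
\longrightarrow0 .
\]
The sheaf $Q$ has finite length $d$, and $y\colon Q(n)\to Q(n+1)$ is an
isomorphism. Let
\[
W_n:=M_n/xM_{n-1}\subset H^0(Q(n)),\qquad w_n:=\dim W_n .
\]
Then $y$ maps $W_n$ injectively into $W_{n+1}$, so
$0\le w_n\le w_{n+1}\le d$. The long exact cohomology sequence gives
\begin{equation}\label{eq:diff}
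\begin{aligned}
h^0(F(n))-h^0(F(n-1))&=w_n,\\
h^1(F(n-1))-h^1(F(n))&=d-w_n .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:growth}
If $h^0(F(n))>0$ and $h^1(F(n))>0$, then $w_n<w_{n+1}$.
\end{lem}

\begin{proof}
Twisting preserves semistability, so we may take $n=0$. Suppose that $w_0=w_1$.
We show that the global sections of $F$ generate a destabilizing subsheaf.

Write $M_0=xM_{-1}\oplus U$, so that $\dim U=w_0$. Since $W_1=yW_0$, we have
$M_1=xM_0+yU$. Let $P_m:=S_mM_0\subset M_m$ for $m\ge0$. We claim that
\begin{equation}\label{eq:P}
P_m=xP_{m-1}+y^mU\qquad(m\ge1).
\end{equation}
The inclusion $\supset$ is clear. The other holds for $m=1$ because
$P_1\subset M_1$, and if it holds for $m$, then
\[
P_{m+1}=S_1P_m\subset xP_m+y^mM_1=xP_m+y^{m+1}U .
\]

In $W_m$ the space $xP_{m-1}$ has image zero, while $y^m$ embeds $U$ into
$W_m$. Hence \eqref{eq:P} gives $\dim P_m=\dim P_{m-1}+w_0$. The graded module
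$P=\bigoplus_{m\ge0}P_m$ therefore defines a subsheaf $\widetilde P\subset F$
with Hilbert polynomial $w_0m+h^0(F)$. This subsheaf is nonzero, so $w_0>0$ by
purity, and its slope is
\[
\frac{h^0(F)}{w_0}\ \ge\ \frac{h^0(F)}{d}\ >\ \frac{h^0(F)-h^1(F)}{d}
=\frac{\chi}{d}.
\]
This contradicts semistability.
\end{proof}

For an integer $a$ we write $T(a):=\frac{a(a+1)}{2}$. Thus $g(d)=T(d-2)$.

\begin{prop}\label{prop:two}
If $h^0(F)>0$ and $h^1(F)>0$, then there are integers $a,b\ge1$ with $a+b=d-1$
such that
\[
h^0(F)\le T(a)\qquad\text{and}\qquad h^1(F)\le T(b).
\]
\end{prop}

\begin{proof}
By \eqref{eq:diff}, $h^0(F(n))$ is nondecreasing in $n$ and $h^1(F(n))$ is
nonincreasing. So the integers $n$ for which both are positive form an interval
containing $0$. It is finite by Lemma \ref{lem:growth}, since $0\le w_n\le d$.
Call it $[s,t]$. Then $h^0(F(s-1))=0$ and $h^1(F(t+1))=0$, so \eqref{eq:diff}
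and Lemma \ref{lem:growth} give
\[
0<w_s<\cdots<w_0<w_1<\cdots<w_{t+1}<d
\]
and
\[
h^0(F)=w_s+\cdots+w_0,\qquad h^1(F)=(d-w_1)+\cdots+(d-w_{t+1}).
\]
Each of these is a nonempty sum of distinct positive integers. The terms are at
most $a:=w_0$ in the first sum and at most $b:=d-1-w_0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $g=g(d)$. If $h^0(F)$ and $h^1(F)$ are both positive, then both are at
most $T(d-2)=g$ by Proposition \ref{prop:two}, and so $|\chi|<g$. Hence
$h^0(F)=\max\{\chi,0\}$ whenever $|\chi|\ge g$. This proves part (1). It also
proves part (2) for $k<0$, because $kd+r=\chi+g-1$ is then negative, and the
right side of \eqref{eq:bound} is never negative.

Now let $\chi<g$ and $k\ge0$. Then $kd\le 2g-2=d(d-3)$, so $k\le d-3$. We have
\[
h^0(F)\le T(k+1)\qquad\text{or}\qquad h^1(F)\le T(d-k-3).
\]
This is clear if $h^0(F)$ or $h^1(F)$ is zero. Otherwise it follows from
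Proposition \ref{prop:two}, since $a+b=d-1$ forces $a\le k+1$ or $b\le d-k-3$.
In the first case \eqref{eq:bound} holds. In the second case
\begin{align*}
h^0(F)=\chi+h^1(F)
&\le kd+r-\frac{d(d-3)}{2}+\frac{(d-k-3)(d-k-2)}{2}\\
&=T(k+1)+(k-d+r+2),
\end{align*}
and \eqref{eq:bound} holds again. The last assertion of the theorem is proved
in Example \ref{ex:sharp}.
\end{proof}

The sheaves below come from Noether's extremal linear series (see \cite{har}).

\begin{exam}\label{ex:sharp}
Let $\chi<g(d)$, let $C\subset\PP^2$ be a smooth curve of degree $d$, and let
$p\in C$. The line bundles
\[
L=\cO_C(k)\otimes\cO_C(rp),\qquad L'=\cO_C(k+1)\otimes\cO_C(-(d-r)p)
\]
have degree $kd+r$, hence Hilbert polynomial $dm+\chi$ by Riemann--Roch. They
are stable, because a nonzero proper subsheaf of a line bundle on $C$ has
finite positive colength, and therefore smaller slope.

For $k=-1,-2$ both sides of \eqref{eq:bound} are zero. For $0\le k\le d-3$, no
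nonzero form of degree $k$ or $k+1$ vanishes on $C$. Thus
\[
h^0(L)\ge T(k+1),\qquad
h^0(L')\ge T(k+2)-(d-r)=T(k+1)+(k-d+r+2).
\]
So $L$ attains the bound if $k-d+r+2\le0$, and $L'$ attains it otherwise.
Letting $(C,p)$ vary gives the required family.
\end{exam}

\begin{rema}\label{rem:credit}
Estimating $h^0$ through the number of conditions imposed by a hyperplane
section is Castelnuovo's method, which Ciliberto \cite{cil} applied to smooth
plane curves. In the language of \cite{cc}, $w_{n+1}-w_n$ counts the entries of
the spectrum equal to $-n-1$. So Lemma \ref{lem:growth} is equivalent to the
absence of gaps in the spectrum, which is due to Le Potier on $\PP^2$
(\cite{lepot}; see \cite[Proposition 2.4]{cc}) and to Choi and Chung on $\PP^N$
(\cite[\S3]{cc}). For plane sheaves in a restricted range of slopes, Maican
\cite[Proposition 2.2.1]{maican} obtained the same inequality from the
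Beilinson monad. Similar gap arguments are familiar for the numerical character
of points in the plane (\cite{ep}) and for the spectrum of a space curve
(\cite{schl}). None of these results is used above. The simplification lies in
the direct proof of the lemma and in Proposition \ref{prop:two}, which takes
the place of both the vanishing lemma \cite[Lemma 2.1]{cc} and the exchange
argument \cite[Lemma 2.7]{cc}.
\end{rema}

\section{Bounds on a projective variety}\label{sec:general}
The general case requires no further argument.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $i\colon X\to\PP^N$ be the embedding and $F$ a semistable sheaf on $X$. The
functor $i_*$ preserves cohomology and Hilbert polynomials, and every coherent
subsheaf of $i_*F$ comes from a subsheaf of $F$. Hence $i_*F$ is semistable.
Parts (1) and (2) were proved in \S\ref{sec:proof} for all semistable sheaves
of dimension one on $\PP^N$.
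\end{proof}

We finish with the generalized Clifford theorem. It was conjectured by Dr\'ezet
and Maican \cite[\S1.4]{dm} for plane sheaves with $0\le\chi<d$, and proved in
\cite{cc} by a count of lattice points.

\begin{coro}[{\cite[Corollary 3.2]{cc}}]\label{cor:clifford}
Let $F$ be semistable on $X\subset\PP^N$ with Hilbert polynomial $dm+\chi$. If
$\chi\ge1-g(d)$ and $h^1(F)>0$, then
\[
h^0(F)\le1+\frac{\chi}{2}+\frac{d(d-3)}{4}.
\]
\end{coro}

\begin{proof}
The right side equals $\frac12(\chi+g(d)+1)\ge1$, so we may assume that
$h^0(F)>0$. Proposition \ref{prop:two}, applied to $i_*F$, then gives
\begin{align*}
2h^0(F)-\chi=h^0(F)+h^1(F)&\le T(a)+T(b)\\
&=g(d)+1-(a-1)(b-1)\le g(d)+1. \qedhere
\end{align*}
\end{proof}

\end{document}
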